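\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\SL}{\mathrm{SL}(2,\bZ)}

\begin{document}

\title[Heights of Thurston obstructions]{Heights of Thurston obstructions
and the half-space theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper determines how complicated a Thurston obstruction can be for a
map of given degree with four postcritical points, and uses the answer to
find obstructions quickly. Throughout, $f\colon S^2\to S^2$ is an
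orientation-preserving branched cover of degree $d\ge2$ whose postcritical
set $P$ has exactly four points. Following Cannon, Floyd, Parry and Pilgrim
\cite{CFPP}, we call $f$ a \emph{NET map} if all of its critical points are
simple, and \emph{Euclidean} if moreover no point of $P$ is critical.

Essential nonperipheral simple closed curves in $S^2\setminus P$ are
classified by their slopes. Suppose that $\alpha$ has slope $s$. The
essential nonperipheral components of $f^{-1}(\alpha)$ have a common slope
$\mu(s)$; if there are none, we put $\mu(s)=\odot$. The \emph{multiplier}
$\delta(s)$ is the sum of the reciprocals of the degrees of $f$ on these
components. The slope $s$ is an \emph{obstruction} if $\mu(s)=s$ and
$\delta(s)\ge1$. By Thurston's theorem \cite{DH}, a non-Euclidean map is
equivalent to a rational map exactly when it has no obstruction. The proof
uses the pullback map $\sigma$ on Teichm\"uller space, which here is the
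upper half-plane $\bH$.

The half-space theorem \cite[Theorem 6.7]{CFPP} turns each value
$\mu(s)\notin\{s,\odot\}$ into an \emph{excluded interval} of $\partial\bH$
which is free of obstructions. It does not say how much of $\partial\bH$
these intervals cover, or how long one must search. Rationality is known to
be decidable for general reasons \cite{BBY}, and three later papers address
these two questions. The authors of \cite{FKK} conjecture that an algorithm
based on excluded intervals always terminates. They observe that this would
follow if every irrational number lay in an excluded interval. Parry
\cite{P} announces that the uncovered set is finite and rational when no
obstruction has multiplier 1; we have not seen that proof. He also shows
that the uncovered set can be infinite otherwise. The strongest quantitative
result known to us is that of Floyd, Parry and Pilgrim
\cite[Theorem 1.1]{FPP}. For a non-Euclidean NET map with a presentation
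diagram of size $C$, they bound the height of an obstruction by
\[
(AC)^{9\cdot19^N},\qquad N=O\bigl((1-c)^{-1}\log C\bigr).
\]
Here $A$ is absolute and $c<1$ is a contraction constant for $\sigma$, which
they leave unestimated. They also give quadratic examples with obstructions
of height about $C^{(\log_2C)/2}$.

We close the gap between these two growth rates. Let $f$ be non-Euclidean
and let $L$ be its size, defined in Section~\ref{sec:heights}. For a diagram
of size $C$ we have $L=O(C)$. Our main results are these.
\begin{enumerate}
\item The logarithm of the height of an obstruction is
\[
O\bigl(d^2\log^2(dL)\bigr)\ \text{ for NET maps},\qquad
O\bigl(d^4(d+\log L)^2\bigr)\ \text{ in general}.
\]
The order $\log^2L$ is best possible (Theorem~\ref{thm:height}).
\item If $\sigma$ is not constant, then every irrational number lies in an
excluded interval. If also no obstruction has multiplier 1, then the
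intervals cover every point of $\partial\bH$ except for some cusps of height
$\exp(O_d(\log^2L))$ (Theorem~\ref{thm:cover}).
\item Rationality of NET maps can be decided, and the obstruction found, in
time polynomial in $C$. Given a short table of values of $\mu$ and $\delta$,
the time is polynomial in $d$ and $\log L$ (Theorem~\ref{thm:algorithm}).
\end{enumerate}
Implied constants are absolute, or depend only on $d$ when so marked, and
all of them can be computed from the proofs. We do not know the best
dependence on $d$ in the first result. In particular, we leave open whether
$\exp(O(\log^2C))$ is a bound for NET maps of all degrees at once.

Section~\ref{sec:forms} fixes notation and recalls the facts we need.
Section~\ref{sec:contraction} estimates the contraction constant $c$.

Section~\ref{sec:rays} contains the main argument. The idea that contraction
limits the number of partial quotients of a fixed slope comes from
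\cite[Theorem 1.3]{FPP}, and a related thick-thin analysis appears in
\cite{BDP}. What we add is that $\sigma$ moves every point of the ray toward
that slope by only $O(\log(dL))$. Each partial quotient can then be bounded
without reference to the earlier ones.

Sections~\ref{sec:heights}, \ref{sec:cover} and \ref{sec:algorithm} prove
the three results in order.

Section~\ref{sec:constant} concerns the case in which $\sigma$ is constant.
There we point out that the conjecture which ends \cite{CFPP} follows from a
theorem of Bogomolov and Fu.

\section{Slopes and quadratic forms}\label{sec:forms}

We identify the slope $p/q$ with the primitive vector $\pm(q,p)\in\bZ^2$.
Its \emph{height} is the Euclidean norm $|s|$ of this vector. A nonzero
vector $(q,p)\in\bR^2$ represents the point $-q/p$ of $\partial\bH$. We
write $v\wedge w$ for the determinant of two vectors and $\dist$ for
hyperbolic distance. For $\tau\in\bH$ put
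\[
Q_\tau(q,p)=\frac{|p\tau+q|^2}{\Imag\tau}.
\]
This identifies $\bH$ with the positive quadratic forms of determinant 1.
For a slope $s$, the number $1/Q_\tau(s)$ is the modulus computed in
\cite[Lemma 6.3]{CFPP}. We let $\SL$ act on $\bH$ so that
$Q_{g\tau}(gv)=Q_\tau(v)$. To \emph{change coordinates} is to conjugate
everything by an element of $\SL$.

Three elementary facts will be used repeatedly:
\begin{gather}
(v\wedge w)^2\le Q_\tau(v)Q_\tau(w),\label{eq:wedge}\\
Q_{\tau'}(v)\le e^{\dist(\tau,\tau')}Q_\tau(v),\label{eq:lip}\\
2\cosh\dist(\tau,\tau_{v,w})=\frac{Q_\tau(v)+Q_\tau(w)}{|v\wedge w|}.
\label{eq:cosh}
\end{gather}
In the last line $v$ and $w$ are independent, and $\tau_{v,w}$ is the point
whose form is $y\mapsto((y\wedge v)^2+(y\wedge w)^2)/|v\wedge w|$. For
independent $v$ and $w$, equality holds in \eqref{eq:wedge} exactly on the
geodesic joining them. Along a unit speed ray toward $x$, the value $Q(x)$
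decays like $e^{-t}$.

The horoballs $B(s)=\{\tau:Q_\tau(s)<1/2\}$, one for each slope, are at
distance at least $2\log2$ from one another by \eqref{eq:wedge}. A point in
none of them is \emph{thick}. Let $V$ be the $\SL$-orbit of $i$. If
$\tau\in V$, then $Q_\tau(s)\ge1$ for every slope $s$. The set $V$ is
uniformly discrete, and every thick point is within $O(1)$ of it.

We next recall the standard properties of $\sigma$, for which see
\cite[Sections 6 and 7]{CFPP}, \cite{KPS} and \cite[Section 5]{P}. (In
\cite{CFPP} our $\sigma$ and $\mu$ are called $\Sigma_f$ and $\sigma_f$.)
The map $\sigma$ is holomorphic, so it does not increase distances. If
$\mu(s)\ne\odot$, then $1/d\le\delta(s)\le d$ and
\begin{equation}\label{eq:modulus}
\delta(s)\,Q_{\sigma(\tau)}(\mu(s))\le Q_\tau(s).
\end{equation}
Let $n=n(s)$ be the least common multiple of the degrees of $f$ on all
components of the preimage of a curve of slope $s$. Then $n\delta(s)$ is an
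integer. The $n$th power of the Dehn twist about $s$ lifts to the
$n\delta(s)$th power of the twist about $\mu(s)$, and it lifts to the
identity if $\mu(s)=\odot$. So if $\mu(s)\in\{s,\odot\}$, then in
coordinates with $s=(1,0)$,
\begin{equation}\label{eq:twist}
\sigma(z+2n)=\sigma(z)+2n\delta(s).
\end{equation}
For a NET map $n$ divides $d$, and in general $n\le2^d$. We put $\nu=d$ for
NET maps and $\nu=2^d$ otherwise.

The pure mapping class group acts as the principal congruence subgroup
$\Gamma(2)$, taken modulo $\pm1$. Its liftable elements form a subgroup
$\Gamma_f$, and there is a homomorphism $\varphi\colon\Gamma_f\to\Gamma(2)$
with
\begin{equation}\label{eq:equiv}
\sigma(g\tau)=\varphi(g)\sigma(\tau),\qquad
\mu(gs)=\varphi(g)\mu(s),\qquad \delta(gs)=\delta(s).
\end{equation}
The group $\Gamma_f$ is the stabilizer of $f$ among the isomorphism classes
of degree $d$ covers branched over $P$ with four labeled points above $P$.
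So its index is at most $(d!)^3(4d)^4$. For a NET map
$\Gamma_f\supseteq\Gamma(2d)$ \cite[Proposition 5.1]{FPP}.

If $\mu(s)=s'\notin\{s,\odot\}$, then the half-space of
\cite[Theorem 6.7]{CFPP} is $\{\tau:Q_\tau(s)<\delta(s)Q_\tau(s')\}$. The
excluded interval is its open ideal boundary,
\[
J(s)=\{x\in\partial\bH:(x\wedge s)^2<\delta(s)(x\wedge s')^2\}.
\]
It contains $s$. It contains no obstruction $x$, as one sees by applying
\eqref{eq:wedge} at $\sigma(\tau)$ and then \eqref{eq:modulus}, for $\tau$
on the geodesic joining $x$ and $s$.

\section{Contraction on the thick part}\label{sec:contraction}

A quadratic differential loses mass under push-forward when its phases on
different sheets disagree. This principle underlies \cite{DH} and \cite{M},
and here we make it quantitative. Let $m$ be the largest local degree of
$f$. Thus $m=2$ for NET maps and $m\le d$ always.

\begin{thm}\label{thm:contraction}
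Suppose that $f$ is not Euclidean. There is $\epsilon>0$ with
$1/\epsilon=O(d^2m^2)$ such that the hyperbolic derivative of $\sigma$
satisfies $\|\sigma'(\tau)\|\le1-\epsilon$ at every thick point $\tau$.
\end{thm}

\begin{proof}
Represent $\tau$ by the flat sphere $X$ obtained from $\bC$ by dividing by
$z\mapsto-z$ and by the lattice $(\bZ+\bZ\tau)/\sqrt{\Imag\tau}$. It has
area $1/2$, and its four cone points are more than $1/3$ apart because
$\tau$ is thick. Realize $f$ by a holomorphic map $F\colon Y\to X$, where
the sphere $Y$ with its marked set $P$ represents $\sigma(\tau)$. Let $q$ be
a nonzero quadratic differential on $Y$ with simple poles at $P$ and no
other poles. It has no zeros. By \cite{DH}, the coderivative of $\sigma$ is
$F_*$, so $\|\sigma'(\tau)\|=\|F_*q\|/\|q\|$ in the $L^1$ norms. We rotate
$q$ so that $F_*q$ is a nonnegative multiple of $dz^2$.

Put $h=q/F^*(dz^2)$, and integrate over $Y$ against the flat area pulled
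back from $X$. Then
\[
\|q\|=\int|h|,\qquad \|F_*q\|=\int\Real h.
\]
Let $I=\int|\Imag h|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:cs}
I^2\le\int(|h|-\Real h)\int(|h|+\Real h)\le2\|q\|\bigl(\|q\|-\|F_*q\|\bigr).
\end{equation}
It therefore suffices to prove that $\|q\|=O(dmI)$.

We first show that $h$ has a zero. Let $c$ lie above a cone point, with
local degree $m_c$. The order of $h$ at $c$ is $1-m_c$ if $c\in P$ and
$2-m_c$ otherwise. Elsewhere $h$ is holomorphic and nonzero. Since
$\sum(m_c-2)=-4$, at least four of these points have $m_c=1$. If $h$ had no
zero, then they would be precisely the points of $P$, and every other $m_c$
would be 2. This would make $f$ Euclidean. So $h(c_0)=0$ for some $c_0$.

Let $r=1/10$, and let $Y_0\subseteq Y$ be the preimage of the set of points
at distance at least $r$ from the cone points. Its complement is a union of
disks $U_c$ with disjoint closures, so $Y_0$ is connected. About each point
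of $Y_0$ there is an embedded flat disk of radius $r$ on which $h$ is
holomorphic. Choose a maximal $(r/2)$-separated subset of $Y_0$. The disks
of radius $r/2$ about its points cover $Y_0$, and the disks of radius $r$
have bounded overlap. By the interior gradient estimate for the harmonic
function $\Imag h$, the oscillation of $h$ on a small disk is at most a
constant times the integral of $|\Imag h|$ over the corresponding large
disk. Any two points of $Y_0$ are joined by a chain of distinct small disks.
Hence the oscillation of $h$ on $Y_0$ is $O(I)$. For $y\in Y_0$, the maximum
principle on $U_{c_0}$ gives
\[
|h(y)|=|h(y)-h(c_0)|\le\max_{\partial U_{c_0}}|h(y)-h|.
\]
So $M=\max_{Y_0}|h|$ is $O(I)$.

Finally, $U_c$ has a coordinate $\zeta$, $|\zeta|<1$, in which the flat
coordinate is $r\zeta^{m_c/2}$. The area density is
$(rm_c/2)^2|\zeta|^{m_c-2}$. Since $\zeta^{m_c-1}h$ is holomorphic,
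$|h|\le M|\zeta|^{1-m_c}$. Thus $\int_{U_c}|h|=O(m_c^2M)$. Now
$\sum m_c^2\le4dm$, and $Y_0$ has area at most $d/2$. Therefore
$\|q\|=O(dmM)=O(dmI)$.
\end{proof}

We fix this $\epsilon$ from now on. The next statement is well known.

\begin{cor}\label{cor:unique}
A non-Euclidean map has at most one obstruction.
\end{cor}

\begin{proof}
Let $s\ne t$ be obstructions, and let $\tau$ lie on the geodesic joining
them. By \eqref{eq:wedge} and \eqref{eq:modulus},
\[
(s\wedge t)^2\le Q_{\sigma(\tau)}(s)Q_{\sigma(\tau)}(t)
\le Q_\tau(s)Q_\tau(t)=(s\wedge t)^2.
\]
Equality throughout forces $\sigma(\tau)=\tau$. So $\sigma$ is the identity,
contrary to Theorem~\ref{thm:contraction}.
\end{proof}

\section{Almost invariant rays}\label{sec:rays}

We call $\dist(\tau,\sigma(\tau))$ the \emph{displacement} of $\tau$. It is
a 2-Lipschitz function of $\tau$. The next theorem shows that one inequality
at the far end of a geodesic segment controls the entire segment.

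\begin{thm}\label{thm:ray}
Let $f$ be non-Euclidean. Let $\tau_0\in V$ have displacement $D$, and let
$\gamma$ be the unit speed ray from $\tau_0$ toward a nonzero vector
$x\in\bR^2$. Suppose that $\gamma(T)$ is thick and that
\begin{equation}\label{eq:hyp}
Q_{\sigma(\gamma(T))}(x)\le e^\kappa Q_{\gamma(T)}(x)
\end{equation}
for some $\kappa\ge0$. Put $\Lambda=1+D+\kappa$. Then the segment
$\gamma[0,T]$ has the following properties.
\begin{enumerate}
\item Its thick part has length at most $\Lambda/\epsilon$.
\item Each of its points has displacement at most $\Lambda$.
\item Its intersection with $B(s)$ has length $O(\Lambda+\log\nu)$, unless
$s$ is an obstruction with multiplier 1.
\item If it does not meet the horoball of an obstruction with multiplier 1,
then $T=O\bigl(\epsilon^{-1}\Lambda(\Lambda+\log\nu)\bigr)$.
\end{enumerate}
\end{thm}

\begin{proof}
Scale $x$ and choose $y$ so that $(x,y)$ is orthonormal for $Q_{\tau_0}$.
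Then $(e^{t/2}x,e^{-t/2}y)$ is orthonormal for $Q_{\gamma(t)}$.

Let $\theta$ be the length of the thick part of the segment. By
Theorem~\ref{thm:contraction}, the image of the segment has length at most
$T-\epsilon\theta$. Along this image $Q(x)$ passes from a value at least
$e^{-D}$ to a value at most $e^{\kappa-T}$. By \eqref{eq:lip}, the image has
length at least $T-D-\kappa$. This gives statement 1.

Now let $0\le t\le T$ and $z=\sigma(\gamma(t))$. We apply \eqref{eq:lip}
from each end of the segment:
\[
Q_z(x)\le e^{T-t}Q_{\sigma(\gamma(T))}(x)\le e^{\kappa-t},\qquad
Q_z(y)\le e^{t+D}Q_{\tau_0}(y)=e^{t+D}.
\]
By \eqref{eq:cosh},
\[
2\cosh\dist(z,\gamma(t))=e^tQ_z(x)+e^{-t}Q_z(y)\le e^\kappa+e^D\le e^\Lambda.
\]
This gives statement 2.

For statement 3, change coordinates so that $s=(1,0)$ and
$B(s)=\{\Imag z>2\}$. Both ends of the segment are thick. So if it meets
$B(s)$, then it enters and leaves at points $z_1$ and $z_2$ with imaginary
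part 2. Put $a=|z_1-z_2|$. The length in question is
$2\operatorname{arcsinh}(a/4)$, so it is enough to show that
$\log(1+a)=O(\Lambda+\log\nu)$.

Suppose first that $\mu(s)=s'\notin\{s,\odot\}$. Let $z$ be the highest
point of the arc from $z_1$ to $z_2$, and put $b=\Imag z\ge a/2$. Line
\eqref{eq:modulus} gives $Q_{\sigma(z)}(s')\le d/b$. Statement 2 and
\eqref{eq:lip} give $Q_{\sigma(z)}(s)\le e^\Lambda/b$. Since
$|s\wedge s'|\ge1$, line \eqref{eq:wedge} yields $b^2\le de^\Lambda$, which
suffices.

Suppose instead that $\mu(s)\in\{s,\odot\}$, so that
$\delta=\delta(s)\ne1$. With $n=n(s)$, choose an integer $k$ for which
$w=z_1+2nk$ satisfies $|w-z_2|\le n$. Then $\dist(w,z_2)=O(\log\nu)$, and so
$w$ has displacement at most $\Lambda+O(\log\nu)$. Put $w'=z_1+2nk\delta$.
By \eqref{eq:twist},
\[
\dist(w',\sigma(w))=\dist(z_1,\sigma(z_1))\le\Lambda.
\]
Hence $\dist(w,w')=O(\Lambda+\log\nu)$. Both points have imaginary part 2,
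and $|w-w'|=2|k|\,|n-n\delta|\ge2|k|$ because $n-n\delta$ is a nonzero
integer. So $\log(1+|k|)=O(\Lambda+\log\nu)$. Since $a\le2n|k|+n$, statement
3 follows.

Each passage through a horoball is preceded by its own thick interval of
length at least $\log2$. So there are at most $\theta/\log2$ passages, and
statement 4 follows from statements 1 and 3.
\end{proof}

\section{Heights of obstructions}\label{sec:heights}

We begin by measuring the size of $f$. The flat sphere which represents
$\tau=i$ is the double of a square of side $1/2$. Let $\Theta$ be the
boundary of this square, a Jordan curve through $P$. The \emph{size} of $f$
is the least integer $L\ge2$ such that each of the slopes $0$ and $\infty$
is represented, up to homotopy in $S^2\setminus P$, by a closed curve which
avoids $f^{-1}(P)$ and crosses $f^{-1}(\Theta)$ at most $L$ times.

Suppose that a NET map has a presentation diagram \cite{FPP2} of geometric
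size $C$ in the sense of \cite{FPP}. The diagram shows a lattice
parallelogram with sides of length at most $2C$, together with four pushing
segments inside it, and $d\le C^2$. The set $f^{-1}(\Theta)$ appears as the
integer grid. Each of our two curves appears as a segment parallel to a
side, with a bounded number of detours along the pushing segments. Hence
$L=O(C)$.

\begin{lemma}\label{lemma:size}
The displacement of $i$ is at most $\log(2L^2)$.
\end{lemma}

\begin{proof}
We use $Y$, $q$ and $h$ from the proof of Theorem~\ref{thm:contraction},
with $\tau=i$ and $\|q\|=1/2$. Then $(Y,|q|)$ is the flat sphere which
represents $\sigma(i)$. So a closed curve of slope $s$ has $|q|$-length at
least $Q_{\sigma(i)}(s)^{1/2}$.

The graph $f^{-1}(\Theta)$ tiles $Y$ by squares of side $1/2$. Each point of
the dual graph is the center of an embedded flat disk of radius $1/4$ on
which $h$ is holomorphic. The mean value inequality gives $|h|\le8/\pi$ on
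the dual graph. The slopes $0$ and $\infty$ are represented by circuits of
at most $L$ dual edges, and these have $|q|$-length at most
$(L/2)\sqrt{8/\pi}<L$. Now apply \eqref{eq:cosh} with $v=(1,0)$ and
$w=(0,1)$.
\end{proof}

\begin{thm}\label{thm:height}
Let $f$ be a non-Euclidean map with degree $d$ and size $L$. Let $x$ be an
obstruction for $f$. If $f$ has no obstruction with multiplier 1, then $x$
may instead be any slope fixed by $\mu$. Then
\[
\log|x|=O\bigl(d^4(d+\log L)^2\bigr),
\]
and if $f$ is a NET map, then
\[
\log|x|=O\bigl(d^2\log^2(dL)\bigr).
\]
Even for obstructions of quadratic NET maps, $\log^2L$ cannot be replaced by
a function which is $o(\log^2L)$.
\end{thm}

\begin{proof}
The ray from $i$ toward $x$ reaches the boundary of $B(x)$ at time
$T=\log(2|x|^2)$, at a thick point. Since $\delta(x)\ge1/d$, line
\eqref{eq:modulus} gives \eqref{eq:hyp} with $\kappa=\log d$. By
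Corollary~\ref{cor:unique}, no slope other than $x$ is an obstruction with
multiplier 1, and the segment does not meet the open horoball $B(x)$. So
statement 4 of Theorem~\ref{thm:ray} applies. Lemma~\ref{lemma:size} gives
$\Lambda=O(\log(dL))$, and Theorem~\ref{thm:contraction} bounds
$1/\epsilon$. This yields both estimates.

The last assertion follows from the examples for
\cite[Theorem 1.1(2)]{FPP}. They have degree 2, geometric size between $n$
and $n+2$, and obstructions of height $\sim n^{(\log_2n)/2}$. For them
$L=O(n)$.
\end{proof}

\section{The union of the excluded intervals}\label{sec:cover}\label{sec:union}

To use excluded intervals, we need short curves which survive pullback. The
following lemma is a variant of \cite[Proposition 5.2]{FPP}.

\begin{lemma}\label{lemma:test}
Suppose that $\sigma$ is not constant. There is an integer $K=O_d(1)$ such
that for every thick $\tau$ there are slopes $s_1,s_2,s_3$ with
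$Q_\tau(s_j)\le K$ whose images under $\mu$ are three distinct slopes. For
NET maps we may take $K=O(d^4)$.
\end{lemma}

\begin{proof}
When $\sigma$ is not constant, every slope is a value of $\mu$
\cite[Theorem 4.1]{FPP}. So there are three slopes whose images represent
the three nonzero classes modulo 2. By \eqref{eq:equiv}, the class of the
image is constant on each $\Gamma_f$-orbit. After a change of coordinates
$\tau$ is within $O(1)$ of $i$. It therefore suffices to find a slope of
small height in every $\Gamma_f$-orbit.

The index of $\Gamma_f$ is bounded in terms of $d$. So it has coset
representatives of bounded word length, and this settles the general case.
For a NET map put $N=2d$. The $\Gamma(N)$-orbits of primitive vectors are
their residue classes modulo $N$. Represent such a class by $(q,p)$ with
$1\le q,p\le N$, and let $k$ be the product of the primes which divide $q$
but not $p$. Then $(q,p+kN)$ is primitive and has height $O(d^2)$.
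\end{proof}

We say that a point of $\partial\bH$ is \emph{omitted} if it lies in no
excluded interval.

\begin{thm}\label{thm:cover}
Suppose that $f$ is not Euclidean and that $\sigma$ is not constant.
\begin{enumerate}
\item Every omitted point is represented by a slope $x$ with
$\mu(x)\in\{x,\odot\}$. In particular, every irrational number lies in an
excluded interval.
\item If $f$ has no obstruction with multiplier 1, then every omitted slope
$x$ satisfies $\log|x|=O_d(\log^2L)$. For NET maps
$\log|x|=O(d^2\log^2(dL))$.
\end{enumerate}
\end{thm}

\begin{proof}
Let the vector $x$ represent an omitted point. Let $\tau$ be thick, take
$s_1$ and $s_2$ from Lemma~\ref{lemma:test}, and put $s_j'=\mu(s_j)$. Then
\[
(x\wedge s_j')^2\le d\,(x\wedge s_j)^2\le dK\,Q_\tau(x).
\]
The first inequality is trivial if $s_j'=s_j$, and otherwise it holds
because $x\notin J(s_j)$. The second follows from \eqref{eq:wedge}. Also
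$Q_{\sigma(\tau)}(s_j')\le dK$ by \eqref{eq:modulus}. Write
$x=a_1s_1'+a_2s_2'$. Since $|s_1'\wedge s_2'|\ge1$, we have
$|a_1|\le|x\wedge s_2'|$ and $|a_2|\le|x\wedge s_1'|$. The triangle
inequality for the norm $Q_{\sigma(\tau)}^{1/2}$ now gives
\[
Q_{\sigma(\tau)}(x)\le4d^2K^2\,Q_\tau(x).
\]

Thus \eqref{eq:hyp} holds with $\kappa=\log(4d^2K^2)$ at every thick point
of the ray from $i$ toward $x$. By statement 1 of Theorem~\ref{thm:ray}, the
thick part of the whole ray has finite length. So the ray meets only
finitely many horoballs and eventually remains in one of them. Hence $x$ may
be taken to be a slope. If $\mu(x)\notin\{x,\odot\}$, then $x\in J(x)$,
which is impossible. This establishes statement 1. For statement 2, apply
statement 4 of Theorem~\ref{thm:ray} with $T=\log(2|x|^2)$, and use
Lemma~\ref{lemma:size} and Theorem~\ref{thm:contraction}.
\end{proof}

\begin{remark}
Statement 1 is the assertion to which \cite{FKK} reduces its Conjecture 1 on
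the termination of the extended half-space algorithm. The maps set aside
need no search: a Euclidean map is tested by the eigenvalues of its matrix,
and a constant $\sigma$ has a fixed point. Parry's examples \cite{P} with
infinitely many omitted points show that the hypothesis of statement 2 is
needed.
\end{remark}

\section{Finding the obstruction}\label{sec:algorithm}

In this section $f$ is a non-Euclidean NET map. The \emph{table} of $f$
lists $\mu(s)$ and $\delta(s)$ for all slopes of height at most $d^{A}$,
where $A$ is a sufficiently large absolute constant. By \eqref{eq:lip},
\eqref{eq:modulus} and Lemma~\ref{lemma:size}, each entry has $O(\log(dL))$
digits. If $\mu$ takes only the value $\odot$ in the table, then $\sigma$ is
constant by Lemma~\ref{lemma:test}, and $f$ has no obstruction. Otherwise
$\sigma$ is not constant, by \eqref{eq:modulus}. We assume the latter from
now on. \emph{Polynomial time} means a number of bit operations which is
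polynomial in $d$, $\log L$ and the number of digits of any further input.

\begin{lemma}\label{lemma:evaluate}
Given the table, the following can be computed in polynomial time.
\begin{enumerate}
\item The values $\mu(s)$ and $\delta(s)$, for any slope $s$.
\item For any $\tau\in V$, a point $\tau^*$ whose form has rational
coefficients and which satisfies $\dist(\tau^*,\sigma(\tau))\le E$, where
$E=\log(2dK)=O(\log d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coset representatives for $\Gamma(2d)$ in $\SL$ with entries of size
$d^{O(1)}$. This is done by lifting the first column as in
Lemma~\ref{lemma:test} and then adjusting the second. The Euclidean
algorithm writes $s$ as the image of $(1,0)$ under a product of
$O(1+\log|s|)$ powers of elementary matrices, with exponents at most $|s|$.
If $r$ is a representative, $e$ is elementary and $0\le j<2d$, then
\[
re^{2dk+j}=(re^{2d}r^{-1})^k\,(re^jr'^{-1})\,r',
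\]
where $r'$ represents the coset of $re^j$. Repeating this from left to
right, we obtain $s=gs_0$. Here $s_0$ is in the table, and $g$ is a product
of powers of elements $g'\in\Gamma(2d)$ with entries of size $d^{O(1)}$.

Take $s_1,s_2,s_3$ from Lemma~\ref{lemma:test} with $\tau=i$. The projective
transformation $\varphi(g')$ is determined by the three equations
$\varphi(g')\mu(s_j)=\mu(g's_j)$, whose terms are in the table. Large
exponents occur only when $g'$ is a power of a Dehn twist. Then
$\varphi(g')$ is also a power of a Dehn twist, so its powers are given by a
linear formula. Statement 1 now follows from \eqref{eq:equiv}.

For statement 2, evaluate $\mu$ on the $O(K)$ slopes with $Q_\tau(s)\le K$
to find two distinct image slopes $v$ and $w$. By \eqref{eq:modulus} and
\eqref{eq:cosh}, we may take $\tau^*=\tau_{v,w}$.
\end{proof}

The next lemma says that any slope other than the obstruction tells us
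roughly where the obstruction lies. It is a form of the extended half-space
theorem of \cite{FKK} and \cite[Theorem 1.4]{FPP}, with an error independent
of the height of the slope.

\begin{lemma}\label{lemma:exit}
There is $A_1=d^{O(1)}$ with the following property. Suppose that $f$ has an
obstruction $x$. Given a slope $u\ne x$, one can compute in polynomial time,
without knowing $x$, a point $\tau'\in V$ with $Q_{\tau'}(u)=1$ and
$Q_{\tau'}(x)\le A_1(x\wedge u)^2$.
\end{lemma}

\begin{proof}
Change coordinates so that $u=(1,0)$, and let $\xi\in\bR$ be the point
represented by $x$. Then $Q_z(x)=(x\wedge u)^2|z-\xi|^2/\Imag z$. So it is
enough to compute an integer $k_0$ within $d^{O(1)}$ of $\xi$ and to put
$\tau'=k_0+i$.

If $\mu(u)=(q',p')\notin\{u,\odot\}$, then $x\notin J(u)$ gives
$|\xi+q'/p'|\le\sqrt d$.

Otherwise \eqref{eq:twist} holds with $n=n(u)\le d$ and $\delta=\delta(u)$.
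Corollary~\ref{cor:unique} shows that $\delta<1$, so $1-\delta\ge1/d$. For
$z=\xi+i$, the inequality $Q_{\sigma(z)}(x)\le Q_z(x)$ gives
$|\sigma(z)-\xi|\le1$. Write $\xi=2nk+r$ with $k\in\bZ$ and $|r|\le n$. Then
$\sigma(r+i)=\sigma(z)-2nk\delta$ is within Euclidean distance 1 of the real
number $(1-\delta)\xi+\delta r$. It is also within hyperbolic distance
$O(\log d)$ of $i^*$. Therefore $\Real(i^*)/(1-\delta)$ is within $d^{O(1)}$
of $\xi$.
\end{proof}

We also need to know that few points have small displacement. The count
below resembles the Cowen--Pommerenke inequalities for boundary fixed points
\cite{CP}, and its proof is the classical argument for Kolmogorov's weak
type inequality.

\begin{lemma}\label{lemma:count}
Suppose that $(1,0)$ is an obstruction. Let $W\ge1$, $R\ge0$ and
$0<b\le1/2$. The number of $\tau\in V$ with $|\Real\tau|\le W$,
$b\le\Imag\tau\le2b$ and displacement at most $R$ is $O(W^2e^R/\epsilon)$.
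\end{lemma}

\begin{proof}
Put $g(z)=\sigma(z)-z$. Then $\Imag g\ge0$ by \eqref{eq:modulus}. Since
$\sigma$ is not an isometry, $g$ is not a real constant, and so $\Imag g>0$.
Thus $\psi=-1/g$ maps $\bH$ into $\bH$.

The segment from $i$ to $2i$ is thick, so $\sigma$ shortens it by at least
$\epsilon\log2$. Hence one of its endpoints $z_0$ has displacement at least
$\epsilon/3$. The displacement of $z$ is at most $|g(z)|/\Imag z$, and so
$|\psi(z_0)|\le3/\epsilon$.

For $\lambda>0$, let $\omega(w)$ be the harmonic measure of
$\bR\setminus[-\lambda,\lambda]$ seen from $w\in\bH$. Then
$\omega(w)=O(|w|/\lambda)$, and $\omega(w)\ge1/2$ if $|w|\ge\lambda$. We
apply the Poisson formula at $z_0$ to the bounded positive harmonic function
$\omega\circ\psi$ on $\{\Imag z\ge b\}$. On $|t|\le W+1$ the Poisson kernel
is at least a constant times $W^{-2}$. So
\[
S=\{t\in\bR:|t|\le W+1,\ |\psi(t+ib)|\ge\lambda\}
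\]
has measure $O(W^2/(\epsilon\lambda))$.

Take $\lambda=e^{-R-4}/b$. If $\tau$ is one of the points to be counted and
$|t-\Real\tau|\le b$, then $\dist(t+ib,\tau)\le2$. So $t+ib$ has
displacement at most $R+4$, whence $|g(t+ib)|\le be^{R+4}$ and $t\in S$.
Each point $\tau$ thus contributes an interval of length $2b$ to $S$. These
intervals have bounded overlap because $V$ is uniformly discrete, and the
lemma follows.
\end{proof}

\begin{thm}\label{thm:algorithm}
There is an algorithm which, given the degree and the table of a
non-Euclidean NET map $f$, decides whether $f$ is equivalent to a rational
map and returns the obstruction if it is not. It uses $(d+\log L)^{O(1)}$
bit operations. Given instead a presentation diagram of geometric size $C$,
the same can be done in $C^{O(1)}$ bit operations.
\end{thm}

\begin{proof}
We give a procedure which finds the obstruction $x$ in polynomial time if
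there is one. This suffices for the following reason. Our estimates depend
on $L$ only through the displacement of $i$, which
Lemma~\ref{lemma:evaluate} determines to within $E$. So we can compute a
time limit, and if the procedure has not succeeded by then, there is no
obstruction. Suppose, then, that $x$ exists.

\smallskip
\emph{First stage.} We look for a point of $V$ with displacement
$O(\log d)$, starting from $\tau=i$. Consider the rational form
\[
\Phi=Q_\tau+e^{-E}Q_{\tau^*},\qquad
\det\Phi=1+e^{-2E}+2e^{-E}\cosh\dist(\tau,\tau^*).
\]
If $\det\Phi<64A_1^2$, then $\tau$ has displacement $O(\log d)$, and the
stage ends. Otherwise use Gauss reduction to find a slope $u$ with
$\Phi(u)\le2\sqrt{\det\Phi}$. If $u$ is an obstruction, we are done. If not,
replace $\tau$ by the point $\tau'$ of Lemma~\ref{lemma:exit} and repeat.

To see that this makes progress, note that $\Phi(x)\le2Q_\tau(x)$ by
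\eqref{eq:lip} and \eqref{eq:modulus}. Hence
\begin{equation}\label{eq:progress}
1\le(x\wedge u)^2\le\frac{\Phi(x)\Phi(u)}{\det\Phi}
\le\frac{4Q_\tau(x)}{\sqrt{\det\Phi}},
\end{equation}
and so $Q_{\tau'}(x)\le Q_\tau(x)/2$. Since $Q_\tau(x)\ge1$ on $V$, there
are at most $\log_2|x|^2$ replacements. Line \eqref{eq:progress} also gives
$Q_\tau(u)\le\Phi(u)\le8|x|^2$. By \eqref{eq:cosh}, both $\tau$ and $\tau'$
are then within $\log(16|x|^2)$ of $\tau_{u,x}$. So all the points visited
have $O(1+\log^2|x|)$ digits. By Theorem~\ref{thm:height}, this stage takes
polynomial time.

\smallskip
\emph{Second stage.} Let $\tau_0$ be the point just found. Apply
Theorem~\ref{thm:ray} with $\kappa=0$ to the segment from $\tau_0$ toward
$x$ which ends on the boundary of $B(x)$. Its length $T$ is at most
$d^{O(1)}$. Its points have displacement $O(\log d)$, and its passages
through horoballs have length $O(\log d)$. Now move thick points of the
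segment to nearby points of $V$. We obtain $\tau_1,\dotsc,\tau_N\in V$ with
$N\le d^{O(1)}$ and a number $\rho=O(\log d)$, depending only on $d$ and at
least 1, such that
\[
\dist(\tau_j,\tau_{j+1})\le\rho,\qquad
\dist(\tau_j,\sigma(\tau_j))\le\rho,\qquad Q_{\tau_N}(x)\le e^\rho
\]
for all relevant $j\ge0$.

Call $\tau\in V$ \emph{admissible} if $\dist(\tau,\tau^*)\le\rho+E$, and
join two admissible points if their distance is at most $\rho$. Search this
graph breadth first from $\tau_0$. At each point $\tau$ reached, test
whether any slope with $Q_\tau(s)\le e^\rho$ is an obstruction. Every
$\tau_j$ is admissible, so the search succeeds within $N$ layers. Each point
has $d^{O(1)}$ neighbors and $d^{O(1)}$ slopes to test, and processing it
takes polynomial time.

It remains to count the points at which the test fails. For this count only,
change coordinates so that $x=(1,0)$ and $|\Real\tau_0|\le1$. A point which
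fails has $\Imag\tau<e^{-\rho}$, so its neighbors are within Euclidean
distance 1 of it. Thus every such point satisfies
\[
|\Real\tau|\le N+1,\qquad e^{-T-N\rho}\le\Imag\tau\le1/2,
\]
and it has displacement at most $\rho+2E$. The range of $\Imag\tau$ is
covered by $d^{O(1)}$ intervals $[b,2b]$. By Lemma~\ref{lemma:count}, each
of these accounts for $d^{O(1)}$ points. So the second stage also takes
polynomial time.

\smallskip
Finally, suppose that we are given a diagram. Theorems 4.1 and 5.1 of
\cite{CFPP} compute $\delta(s)$ and $\mu(s)$ from four coset numbers and
from the list of spin mirrors met by a segment of length $O(d|s|)$. The
mirrors are segments of length $O(C)$ centered at lattice points, so this
takes time polynomial in $C$ and $|s|$. Since $d\le C^2$, the whole table is
obtained in time $C^{O(1)}$.
\end{proof}

\section{Constant Teichm\"uller maps}\label{sec:constant}

Theorem~\ref{thm:cover} excludes maps for which $\sigma$ is constant. The
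degrees of such NET maps are the subject of a conjecture at the end of
\cite{CFPP}, on which partial results appear in \cite{S} and \cite{FKK}. The
conjecture follows from work of Bogomolov and Fu on torsion points of
elliptic curves. We have not seen this connection noted, so we record it.
Only the translation is ours.

Let $\|\cdot\|$ denote the distance to 0 in $\bR/\bZ$. Consider four
distinct pairs $\pm h_1,\dotsc,\pm h_4$ of torsion points of $\bR^2/\bZ^2$.
Suppose that for every character $\chi(y_1,y_2)=ay_1+by_2$ with
$\gcd(a,b)=1$, the middle two of the four numbers $\|\chi(h_j)\|$ are equal.
Bogomolov and Fu \cite[Theorem 1 and Lemma 6]{BF} classify these
configurations up to $\SL$, with the help of a computer. They find two
infinite families and nine further cases. In their cases 1, 2, 4, 5, 10 and
11 some $h_j$ has order divisible by 4. In their cases 3, 6, 7, 8 and 9 the
group generated by the $h_j$ contains $(\bZ/3\bZ)^2$.

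\begin{thm}\label{thm:constant}
There is a NET map of degree $d$ for which $\sigma$ is constant if and only
if $d>2$ and $d$ is divisible by 2 or by 9.
\end{thm}

\begin{proof}
Existence in these degrees and nonexistence in degree 2 are Theorems 10.8
and 10.10 of \cite{CFPP}. Suppose that $\sigma$ is constant. Let
$\Lambda_1\subseteq\Lambda_2$ be the lattices associated to $f$ in
\cite[Section 1]{CFPP}. The set $P$ lifts to four pairs $\pm h_j$ in the
subgroup $\Lambda_2/2\Lambda_1$ of the torus $\bR^2/2\Lambda_1$. This
subgroup is isomorphic to $\bZ/2k\bZ\oplus\bZ/2l\bZ$ for some $k$ and $l$
with $kl=d$.

Let $\chi$ be a primitive character of the torus. Choose a basis $(v,w)$ of
$\Lambda_2$ with $v$ parallel to the kernel of $\chi$. As in the proof of
\cite[Lemma 4.2]{CFPP}, the lattice $\Lambda_1$ has a basis of the form
$(ev,\,e'v+d'w)$ with $e,d'>0$. So $\chi(av+bw)=\pm b/(2d')$, and the coset
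number of $h_j$ relative to $v$ and $w$ is $2d'\|\chi(h_j)\|$. By
\cite[Theorem 10.2]{CFPP}, the middle two coset numbers agree. Hence the
$h_j$ form one of the configurations of Bogomolov and Fu. It follows that
$\bZ/2k\bZ\oplus\bZ/2l\bZ$ contains either an element of order 4 or a copy
of $(\bZ/3\bZ)^2$. In the first case $2\mid kl$, and in the second
$9\mid kl$.
\end{proof}

\begin{thebibliography}{CFPP}

\bibitem[BDP]{BDP} L. Bartholdi, D. Dudko and K. M. Pilgrim,
\emph{Correspondences on Riemann surfaces: (non-uniform) hyperbolicity and
graph attractors}, arXiv:2407.15548.

\bibitem[BF]{BF} F. Bogomolov and H. Fu, \emph{On the
$\mathrm{PGL}_2$-invariant quadruples of torsion points of elliptic curves},
arXiv:1902.08801.

\bibitem[BBY]{BBY} S. Bonnot, M. Braverman and M. Yampolsky, \emph{Thurston
equivalence to a rational map is decidable}, Mosc. Math. J. \textbf{12}
(2012), 747--763.

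\bibitem[CFPP]{CFPP} J. W. Cannon, W. J. Floyd, W. R. Parry and K. M.
Pilgrim, \emph{Nearly Euclidean Thurston maps}, Conform. Geom. Dyn.
\textbf{16} (2012), 209--255.

\bibitem[CP]{CP} C. C. Cowen and Ch. Pommerenke, \emph{Inequalities for the
angular derivative of an analytic function in the unit disk}, J. London
Math. Soc. (2) \textbf{26} (1982), 271--289.

\bibitem[DH]{DH} A. Douady and J. H. Hubbard, \emph{A proof of Thurston's
topological characterization of rational functions}, Acta Math.
\textbf{171} (1993), 263--297.

\bibitem[FKK]{FKK} W. Floyd, G. Kelsey, S. Koch, R. Lodge, W. Parry, K. M.
Pilgrim and E. Saenz, \emph{Origami, affine maps, and complex dynamics},
Arnold Math. J. \textbf{3} (2017), 365--395; arXiv:1612.06449.

\bibitem[FPP]{FPP} W. Floyd, W. Parry and K. M. Pilgrim, \emph{Rationality
is decidable for nearly Euclidean Thurston maps}, arXiv:1812.01066.

\bibitem[FPP2]{FPP2} W. Floyd, W. Parry and K. M. Pilgrim,
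\emph{Presentations of NET maps}, arXiv:1701.00443.

\bibitem[KPS]{KPS} S. Koch, K. M. Pilgrim and N. Selinger, \emph{Pullback
invariants of Thurston maps}, Trans. Amer. Math. Soc. \textbf{368} (2016),
4621--4655.

\bibitem[M]{M} C. McMullen, \emph{Amenability, Poincar\'e series and
quasiconformal maps}, Invent. Math. \textbf{97} (1989), 95--127.

\bibitem[P]{P} W. Parry, \emph{NET map slope functions}, arXiv:1811.01274.

\bibitem[S]{S} E. A. Saenz, \emph{On NET maps: examples and nonexistence
results}, Conform. Geom. Dyn. \textbf{23} (2019), 147--163.

\end{thebibliography}

\end{document}
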